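# A short proof of the Harnack inequality without convexity and of delayed graphicality for curve shortening flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the Sobnack–Topping Harnack inequality and of its main application, that a flow with initially radial ends becomes a graph by an explicit time. The first follows from one penalised maximum principle. The second then follows at a fixed time from Green's theorem, with a better constant. We also recover their swept-area and turning estimates.

## 1. Statement and comparison with earlier work

Identify $\mathbb R^2$ with $\mathbb C$, and write $p\wedge q=\operatorname{Im}(\bar pq)$ and $L_a=\{re^{ia}:r\ge0\}$. We work in the setting of [ST], taking the open parameter interval to be $\mathbb R$. Thus $\gamma:\mathbb R\times[0,T)\to\mathbb C$ is smooth and satisfies the following.

- Each $\gamma(\cdot,t)$ is an embedding, and the normal part of $\gamma_t$ is the curvature vector.
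- The map $\gamma$ is proper on $\mathbb R\times[0,\tau]$ for each $\tau<T$.
- We have $\gamma(u,0)\in L_a$ for $u\ll0$ and $\gamma(u,0)\in L_b$ for $u\gg0$.

Let $s$ be arclength and let $\psi$ be a continuous tangent angle, so $\gamma_s=e^{i\psi}$. For $v\le w$, the *swept area* and the *turning function* are
$$\mathcal A(v,w,t)=\frac12\int_v^w\gamma_u\wedge\gamma\,du,\qquad \Psi(v,w,t)=\psi(w,t)-\psi(v,t).$$
Assume that
$$\mathcal A_-\le\mathcal A(v,w,0)\le\mathcal A_+\qquad\text{for all }v\le w.$$
Then $\mathcal A_-\le0\le\mathcal A_+$. Put $M=\max\{\mathcal A_+,-\mathcal A_-\}$.

**Theorem A (Harnack inequality).** *For all $v\le w$ and $t\in[0,T)$,*
$$\mathcal A_-\le\mathcal A(v,w,t)-t\Psi(v,w,t)\le\mathcal A_+.$$

**Theorem B (graphicality).** *Let $a=\frac{\pi+\beta}2$ and $b=\frac{\pi-\beta}2$, with $\beta\in(0,\pi]$. For $2M/\beta<t<T$, put*
$$\delta=\frac{\pi-\beta}2+\frac Mt<\frac\pi2 .$$
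*Then $\gamma(\cdot,t)$ is the graph of a function $y$ over the $x$-axis, with $|y_x|\le\tan\delta$. Its portion in the double sector $\{re^{i\vartheta}:r\in\mathbb R,\ \delta<\vartheta<\pi-\delta\}$ is a polar graph $\{r(\vartheta)e^{i\vartheta}:\delta<\vartheta<\pi-\delta\}$, with $r$ real-valued.*

**Theorem C (swept area and turning).** *Suppose the ends are as in Theorem B, up to rotation. Then for all $v\le w$ and $t\in[0,T)$,*
$$\mathcal A_-\le\mathcal A(v,w,t)\le\mathcal A_++(\pi-\beta)t.$$
*Consequently, for $t>0$,*
$$-\frac{\mathcal A_+-\mathcal A_-}t\le\Psi(v,w,t)\le\pi-\beta+\frac{\mathcal A_+-\mathcal A_-}t.$$

### Earlier work

Hamilton's Harnack inequality [Ha] requires convexity. Theorems A and C are due to Sobnack and Topping [ST, Theorems 1.7 and 1.8]. They also proved Theorem B with $\mathcal A_+-\mathcal A_-$ in place of $M$ [ST, Theorem 1.5]. Theirs are the only proofs I know; I have not been able to search for later ones.

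Several ideas below are borrowed. The heat equation for the Harnack quantity goes back to Neves [Ne], and that for $\psi$ is in [GH]. Quadratic barriers are standard [EH], and the chord angle is Hopf's [Ho]. From [ST] I take the use of a two-point maximum principle, and the idea of controlling the tangent angle at extrema of the swept area through the sign of an enclosed area.

### What is new

1. **No boundary analysis at infinity.** For Theorem A, [ST] proves exponential decay of all derivatives along the ends, using Angenent ovals, interior gradient estimates and parabolic regularity. It then derives heat equations on the edges of a compactified triangle, and applies the maximum principle on the edges and then inside. Here a linear growth bound and one application of the maximum principle suffice.

2. **One chord inequality replaces the winding analysis.** The eight local and eight global winding estimates of [ST, §4.3] are replaced by Lemma 2. The idea is to stop a chord when its angle has first dropped by a prescribed amount. Degenerate tangencies and passage through the origin then need no separate treatment.

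3. **No second parabolic argument.** In [ST], Theorem C needs another round of boundary and interior maximum principles, and graphicality is deduced from it. Here both results follow from Theorem A at a fixed time. Theorem B does not use Theorem C, and needs only the extrema of a function of one variable.

4. **A better constant.** We have $M\le\mathcal A_+-\mathcal A_-$, so Theorem B implies [ST, Theorem 1.5]. The waiting time is halved when $\mathcal A_+=-\mathcal A_-$.

### Results quoted

No result of [ST] is used. We use Green's theorem for piecewise $C^1$ Jordan curves and two other classical facts.

- **Umlaufsatz** [Ho]. A positively oriented, piecewise regular, simple closed curve without cusps has total turning $2\pi$, exterior angles included.
- **Sturm's theorem**, in a special case (see [An]). Let $f$ be a smooth solution of $f_t=Pf_{uu}+Qf_u$ on $[u_0,u_1]\times[0,\tau]$, with $P>0$ and $Q$ smooth. Suppose $f$ does not vanish for $u\in\{u_0,u_1\}$, and $f(\cdot,0)$ has exactly one zero, which is simple. Then each $f(\cdot,t)$ has exactly one zero.

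## 2. The Harnack inequality

Let $D=\partial_t-\langle\gamma_t,\gamma_s\rangle\partial_s$ be the normal time derivative, and put $\Box=D-\partial_s^2$. At a spatial local maximum of a function $f$ we have $f_t\le\Box f$. At a spatial local minimum we have $f_t\ge\Box f$.

The flow equation is $\Box\gamma=0$, or equivalently $\gamma_u\wedge\gamma_t=\psi_u$. The second form says exactly that
$$\partial_t\big(\tfrac12\gamma_u\wedge\gamma\big)=\partial_u\big(\tfrac12\gamma_t\wedge\gamma+\psi\big).$$
So there is a smooth function $A$ on $\mathbb R\times[0,T)$ with
$$A_u=\tfrac12\gamma_u\wedge\gamma,\qquad A_t=\tfrac12\gamma_t\wedge\gamma+\psi .$$
It satisfies $\mathcal A(v,w,t)=A(w,t)-A(v,t)$ and $\Box A=\frac12(\Box\gamma)\wedge\gamma+\psi=\psi$.

The commutator $[D,\partial_s]$ annihilates $t$, so it is a multiple of $\partial_s$. Hence $D(\gamma_s)$ and $(D\gamma)_s=\gamma_{sss}$ have the same normal component, which is the usual equation $\Box\psi=0$.

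Define
$$h=A-t\psi,\qquad q_p=|\gamma-p|^2+3t\quad(p\in\mathbb C).$$
Then
$$\Box h=0,\qquad\Box q_p=1,\tag{1}$$
and the quantity in Theorem A is $h(w,t)-h(v,t)$.

Let $\psi_-$ and $\psi_+$ be the constant values of $\psi(u,0)$ for $u\ll0$ and $u\gg0$.

**Lemma 1.** *Fix $\tau<T$. Then $\psi(u,t)\to\psi_\pm$ as $u\to\pm\infty$, uniformly for $t\in[0,\tau]$. Moreover, $|h|\le C(1+|\gamma|)$ on $\mathbb R\times[0,\tau]$ for some constant $C$.*

*Proof.* By properness, $q_p$ attains its minimum on $\mathbb R\times[0,\tau]$. By (1), it does so at time $0$. Taking $p=\gamma(u,t)$ shows that the flow stays within distance $\sqrt{3\tau}$ of the initial curve.

The rays $L_a$ and $L_b$ are distinct, by embeddedness. So outside a large disc, this neighbourhood of the initial curve consists of two disjoint half-strips. By properness and connectedness, each end stays in its own half-strip.

We treat the end $u\to+\infty$; the other is the same. Use rotated coordinates $(x,y)$ in which $L_b$ is the positive $x$-axis. On some set $[u_0,\infty)\times[0,\tau]$, the function $y$ is bounded and $x\to\infty$ uniformly in $t$. At $t=0$ we have $y=0$ and $x_u>0$ there.

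For $m\in\mathbb R$, the function $f=x+my$ solves $\Box f=0$ and tends to $\infty$ uniformly in $t$. For $c>\max_{t\le\tau}f(u_0,t)$, apply Sturm's theorem to $f-c$ on $[u_0,u_1]\times[0,\tau]$, with $u_1$ arbitrarily large. It shows that $f(\cdot,t)$ takes the value $c$ just once on $[u_0,\infty)$. So $f(\cdot,t)$ is injective, hence increasing, on a half-line independent of $t$.

Using both $m>0$ and $-m$, we get $m|y_u|\le x_u$ on some set $[U_m,\infty)\times[0,\tau]$. By continuity from $t=0$, it follows that $|\psi-\psi_+|\le\arctan(1/m)$ there. This proves the first claim, and shows that $\psi$ is bounded.

Finally, $A_u=yx_u-\frac12(xy)_u$. For $u\ge U_1$ we have $x_u\ge0$ and $y$ bounded, so integration gives $|A|\le C(1+|x|)$. ∎

**Proof of Theorem A.** Fix $\tau<T$ and $\varepsilon>0$. For $v\le w$ and $0\le t\le\tau$, put
$$Z(v,w,t)=(h-\varepsilon q_0)(w,t)-(h+\varepsilon q_0)(v,t).$$
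By Lemma 1 and properness, $Z$ attains its maximum.

Suppose it does so at a point with $v<w$ and $t>0$. Then $h-\varepsilon q_0$ has a spatial local maximum at $w$, and $h+\varepsilon q_0$ has a spatial local minimum at $v$. By (1),
$$0\le Z_t\le\Box(h-\varepsilon q_0)(w,t)-\Box(h+\varepsilon q_0)(v,t)=-2\varepsilon,$$
which is absurd.

So the maximum occurs where $v=w$ or $t=0$, and there $Z\le\mathcal A_+$. Letting $\varepsilon\downarrow0$ gives $h(w,t)-h(v,t)\le\mathcal A_+$. The same argument applied to $-h$ gives the lower bound. ∎

## 3. A chord inequality and graphicality

Fix a time, suppress it from the notation, and parametrise by arclength. We then have a smooth embedding $\gamma:\mathbb R\to\mathbb C$ and a function $A$ with $A'=\frac12\gamma'\wedge\gamma$. By Lemma 1, $\psi$ extends continuously to $[-\infty,\infty]$, with $\psi(\pm\infty)=\psi_\pm$. Lemma 2 and Corollary 3 use only these facts.

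The quotient $(\gamma(z)-\gamma(u))/(z-u)$, extended by $\gamma'(u)$ on the diagonal, is smooth and nowhere zero for $(u,z)\in\mathbb R^2$. It therefore has a smooth argument $\theta(u,z)=\theta(z,u)$ with $\theta(u,u)=\psi(u)$. We call $\theta$ the *chord angle*. For fixed $u$,
$$\theta(u,z)\to\psi_\pm\qquad\text{as }z\to\pm\infty.\tag{2}$$

To see this at $+\infty$, rotate so that $\psi_+=0$. Then $\gamma'(z)\to1$, so $e^{i\theta(u,z)}\to1$. For large $z$ we have $\operatorname{Re}\gamma(z)>\operatorname{Re}\gamma(\xi)$, that is $\cos\theta(\xi,z)>0$, for all $\xi\in[u,z)$. Since also $|\theta(z,z)|<\pi/2$, continuity in $\xi$ gives $|\theta(u,z)|<\pi/2$. Hence $\theta(u,z)\to0$. The other end is the same.

Put $\lambda=\langle\gamma,\gamma'\rangle$. At a critical point $u$ of $A$, the position and the tangent are parallel, so
$$\gamma(u)=\lambda(u)e^{i\psi(u)}.\tag{3}$$
The reflection $\gamma\mapsto\bar\gamma$ changes the signs of $A$, $\psi$ and $\theta$, and preserves $\lambda$.

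**Lemma 2.** *Let $A'(u)=0$ and $z\ne u$. Suppose that either*

1. *$A\le A(u)$ between $u$ and $z$, and $\theta(u,z)<\psi(u)$; or*
2. *$A\ge A(u)$ between $u$ and $z$, and $\theta(u,z)>\psi(u)$.*

*Then $(z-u)\lambda(u)<0$ and $|\theta(u,z)-\psi(u)|<\pi$.*

*Proof.* By reflection, assume the first alternative. Put $\eta=\min\{\pi,\psi(u)-\theta(u,z)\}>0$. Moving from $u$ towards $z$, let $\zeta$ be the first point with $\theta(u,\zeta)=\psi(u)-\eta$. Write
$$\gamma(\xi)=\gamma(u)+r(\xi)e^{i\theta(u,\xi)},$$
where $r(\xi)$ has the sign of $\xi-u$.

As $\xi$ runs from $u$ to $\zeta$, consider the arc
$$(X,Y)=\big(\theta(u,\xi)-\theta(u,\zeta),\ |r(\xi)|\big).$$
It is simple, because $(X,Y)$ determines $\gamma(\xi)$. It runs from the positive $X$-axis to the positive $Y$-axis through the open first quadrant. Closing it along the axes gives the positively oriented boundary of a region $\Omega$ in that quadrant. The form $Y^2dX$ vanishes along both axes, so Green's theorem gives
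$$-\int_u^\zeta r^2\,d\theta=-\oint_{\partial\Omega}Y^2\,dX=\iint_\Omega2Y\,dX\,dY>0.$$
Using (3), we obtain
$$
\begin{aligned}
0\ge2\big(A(\zeta)-A(u)\big)
&=\int_u^\zeta\gamma'\wedge\big(\gamma-\gamma(u)\big)\,d\xi+\big(\gamma(\zeta)-\gamma(u)\big)\wedge\gamma(u)\\
&=-\int_u^\zeta r^2\,d\theta+\lambda(u)\,r(\zeta)\sin\eta\\
&>\lambda(u)\,r(\zeta)\sin\eta .
\end{aligned}
$$
Hence $\eta\neq\pi$ and $\lambda(u)r(\zeta)<0$. Since $r(\zeta)$ has the sign of $z-u$, both conclusions follow. ∎

**Corollary 3.** *At a global maximum of $A$ we have $\psi\le\max\{\psi_-,\psi_+\}$. At a global minimum we have $\psi\ge\min\{\psi_-,\psi_+\}$.*

*Proof.* Suppose either assertion fails at $u$. By (2), Lemma 2 applies both for $z\gg u$ and for $z\ll u$. It gives $\lambda(u)<0$ and $\lambda(u)>0$, a contradiction. ∎

**Proof of Theorem B.** Truncate the initial curve at a large circle centred at $0$, and close it by the anticlockwise arc from $L_b$ to $L_a$. The Umlaufsatz gives
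$$(\psi_+-\psi_-)+\frac\pi2+\beta+\frac\pi2=2\pi.$$
So we may normalise $\psi$ to have $\psi_\pm=\pm\frac{\pi-\beta}2$.

At the given time $t$, choose $u_n$ with $A(u_n)\to\sup A$ and $u_n\to u_*\in[-\infty,\infty]$. Then $\psi(u_*)\le\psi_+$. This is trivial if $u_*$ is infinite, and is Corollary 3 otherwise.

Theorem A gives $|h(u_n)-h(u)|\le M$ for every $u$. Therefore
$$t\psi(u)\le t\psi(u_n)+A(u)-A(u_n)+M.$$
Letting $n\to\infty$ gives $\psi(u)\le\psi_++M/t$. A minimising sequence likewise gives $\psi(u)\ge\psi_--M/t$. Thus
$$|\psi|\le\delta<\pi/2.$$

It follows that $(\operatorname{Re}\gamma)'\ge\cos\delta>0$. So the curve is a graph over the whole $x$-axis, with $|y_x|=|\tan\psi|\le\tan\delta$.

For $\vartheta\in(\delta,\pi-\delta)$, the derivative $(\gamma\wedge e^{i\vartheta})'=\sin(\vartheta-\psi)$ is bounded below by a positive constant. So the curve meets the line $\mathbb Re^{i\vartheta}$ exactly once, and transversally. Writing the intersection point as $r(\vartheta)e^{i\vartheta}$ gives the polar graph. ∎

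## 4. The swept-area and turning estimates

Theorems A and B are now proved. This section shows that Lemma 2 also yields Theorem C. We keep the notation of Section 3.

**Lemma 4.** *Suppose $A$ is bounded. Let $v_n\le w_n$ be a maximising sequence for $\mathcal A$, with $(v_n,w_n)\to(v,w)\in[-\infty,\infty]^2$. Then*
$$\psi(w)-\psi(v)\le\max\{0,\psi_+-\psi_-\}.$$

*Proof.* The claim is trivial if $v=w$ or if both are infinite. If only $v$ is infinite, then for each $z$ and all large $n$,
$$A(z)-A(w_n)\le\sup\mathcal A-\mathcal A(v_n,w_n)\to0.$$
So $w$ is a global maximum of $A$, and Corollary 3 gives the claim. If only $w$ is infinite, then $v$ is likewise a global minimum, and Corollary 3 again gives the claim.

Now let $v<w$ be finite. We may assume $\psi(v)<\psi(w)$. Both points are critical for $A$, and
$$A\ge A(v)\ \text{ on }(-\infty,w],\qquad A\le A(w)\ \text{ on }[v,\infty).$$
Put $\sigma=\psi(v)-\theta(v,w)$ and $\rho=\psi(w)-\theta(v,w)$, so that $\sigma<\rho$. Lemma 2, applied at each end of $[v,w]$, gives
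$$\sigma<0\ \Longrightarrow\ \sigma>-\pi,\ \lambda(v)<0;\qquad\quad\rho>0\ \Longrightarrow\ \rho<\pi,\ \lambda(w)>0.\tag{4}$$

By (3), $\lambda(w)e^{i\rho}-\lambda(v)e^{i\sigma}=\ell$, where $\ell=|\gamma(w)-\gamma(v)|>0$. Hence
$$\lambda(w)\sin(\rho-\sigma)=-\ell\sin\sigma,\qquad\lambda(v)\sin(\rho-\sigma)=-\ell\sin\rho.$$
In view of (4), the first identity excludes $0\le\sigma<\rho$, and the second excludes $\sigma<\rho\le0$. So $\sigma<0<\rho$, and therefore $\lambda(v)<0<\lambda(w)$.

Lemma 2 now forces $\theta(w,z)\ge\psi(w)$ for all $z>w$, and $\theta(v,z)\le\psi(v)$ for all $z<v$. By (2), $\psi(w)\le\psi_+$ and $\psi(v)\ge\psi_-$. ∎

**Proof of Theorem C.** At a fixed time, $A=h+t\psi$ is bounded, by Theorem A and Lemma 1. As shown above, $\psi_+-\psi_-=\pi-\beta\ge0$.

Take a maximising sequence for $\mathcal A$ that converges in $[-\infty,\infty]^2$. Theorem A and Lemma 4 give
$$\sup\mathcal A\le\mathcal A_++t\lim_n\Psi(v_n,w_n)\le\mathcal A_++(\pi-\beta)t.$$
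Along a convergent minimising sequence, Lemma 4 applied to the reflected curve gives $\lim_n\Psi(v_n,w_n)\ge0$. Theorem A then gives $\inf\mathcal A\ge\mathcal A_-$.

The turning estimate follows from these bounds and the inequalities $\mathcal A-\mathcal A_+\le t\Psi\le\mathcal A-\mathcal A_-$ of Theorem A. ∎
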